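\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\RG}{\mathbf{R}\Gamma}
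\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}

\title[Indecomposability of non-algebraic surfaces]{Semiorthogonal indecomposability of non-algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the derived category of a non-algebraic compact complex surface has a nontrivial semiorthogonal decomposition if and only if the surface contains a $(-1)$-curve. The main case is that of class VII, which we treat without using any classification of these surfaces. Together with the known results for projective surfaces, this determines all compact complex surfaces with indecomposable derived category. The method also shows that the classical Hopf manifolds and the Calabi--Eckmann manifolds have indecomposable derived categories.
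\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kodaira's theory of minimal models and canonical bundles applies to all compact complex surfaces, algebraic or not. Its categorical counterpart, the theory of semiorthogonal decompositions (SODs) of the bounded coherent derived category $\D(X)$, has been developed mostly for projective varieties.

For a projective manifold one expects each step of a minimal model program to produce an SOD, and one expects SODs of minimal models to be rare. For projective surfaces this is now a theorem. By the work of Kawatani--Okawa~\cite{KO}, Okawa~\cite{Ok23} and Pirozhkov~\cite{Pi25}, the category $\D(X)$ is indecomposable exactly when $K_X$ is nef and $\cO_X$ has some nonzero higher cohomology. This leaves the other half of the Enriques--Kodaira classification.

\begin{problem}\label{problem:main}
Which non-algebraic compact complex surfaces have semiorthogonally indecomposable derived category?
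\end{problem}

The projective picture does not suggest a clear answer for surfaces of class VII, that is, those with $b_1=1$ and Kodaira dimension $-\infty$. Every projective surface of Kodaira dimension $-\infty$ has a nontrivial SOD. Moreover, the usual obstructions to SODs disappear in class VII.

\begin{example}\label{example:class VII}
Let $X$ be a minimal surface of class VII with $b_2>0$. Then $K_X^2=-b_2<0$, while $K_X\cdot C\ge 0$ for every curve $C$. Hence
\[
H^0(X,\omega_X\otimes L)=0\qquad\text{for all }L\in\Pic^0(X).
\]
So both the canonical base locus used in~\cite{KO} and the paracanonical base locus used in~\cite{Lin} are the whole of $X$. There is no holomorphic $1$-form on $X$, so the Albanese map used in~\cite{Pi20,Ok23} is constant.
\end{example}

Nevertheless, minimality turns out to be the only condition. Let $\pi\colon X\to X_0$ be a contraction of $X$ onto a surface without $(-1)$-curves, and let $\Exc(\pi)$ be the union of the contracted curves.

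\begin{theorem}[$=$ Theorem~\ref{theorem:surfaces}]\label{theorem:main}
Let $X$ be a non-algebraic compact complex surface, and let $\D(X)=\langle\cA,\cB\rangle$ be an SOD. Then one of $\cA$ and $\cB$ consists of objects supported in $\Exc(\pi)$. In particular, $\D(X)$ is indecomposable if and only if $X$ contains no $(-1)$-curve.
\end{theorem}

This answers Problem~\ref{problem:main}. It applies to all minimal Hopf, Inoue and Kato surfaces, and the proof does not rely on the global spherical shell conjecture or on any other classification of class VII. Adding the projective case, we obtain a criterion valid for every surface.

\begin{corollary}[$=$ Corollary~\ref{corollary:classification}]\label{corollary:main}
The derived category of a compact complex surface $X$ is indecomposable if and only if both of the following conditions hold.
\begin{itemize}
\item $K_X\cdot C\ge0$ for every curve $C\subset X$.
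\item $H^1(X,\cO_X)\ne0$ or $H^2(X,\cO_X)\ne0$.
\end{itemize}
\end{corollary}

Let us outline the proof of Theorem~\ref{theorem:main}. Decompose the skyscraper sheaf of a point $x$ into its components $a_x\in\cA$ and $b_x\in\cB$. The main task is to show that one of them vanishes for general $x$. In the projective case one may use the fact that $\cA$ and $\cB$ are stable under tensoring by $\Pic^0(X)$. That fact rests on the existence of a generator, which we do not have at our disposal (see Remark~\ref{remark:no invariance}). We use only a weaker statement: the single complex $N=b_x^\vee\otimes a_x$ is acyclic, and so remains acyclic after a \emph{general} twist by $\Pic^0(X)$.

The scarcity of curves makes this weaker statement sufficient. If $X$ has only finitely many curves and $H^1(X,\cO_X)\neq0$, then a general twist kills $H^2$ of any given coherent sheaf. It follows that each cohomology sheaf of $N$ becomes acyclic, and this forces those sheaves to be locally free away from the curves. An argument in the local ring at $x$ then shows that $a_x$ or $b_x$ vanishes.

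The three cases are listed in Figure~\ref{figure:cases}, where $a(X)$ is the algebraic dimension. In each of them we find that one component is supported on a curve. We then work in an analytic neighborhood of that curve to shrink the support to $\Exc(\pi)$.

\begin{figure}[ht]
\centering
\begin{tabular}{lll}
\toprule
surface & source of the constraint & reference\\
\midrule
$p_g>0$ & a holomorphic $2$-form & Corollary~\ref{corollary:canonical}\\
$p_g=0$, $a(X)=0$ & generic vanishing of $H^2$ & Theorem~\ref{theorem:no curve}\\
$p_g=0$, $a(X)=1$ & the fiber class is torsion & Theorem~\ref{theorem:elliptic}\\
\bottomrule
\end{tabular}
\caption{The three cases}\label{figure:cases}
\end{figure}

The third case has nothing to do with dimension two, and gives the following.

\begin{theorem}[$=$ Corollary~\ref{corollary:bundles}]\label{theorem:bundles intro}
Let $f\colon X\to Y$ be a holomorphic submersion from a compact complex manifold onto a projective manifold, whose fibers are curves of genus one. Suppose that $f^*c_1(A)=0$ in $H^2(X,\bQ)$ for some ample line bundle $A$. Then $\D(X)$ is indecomposable.
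\end{theorem}

For instance, the Hopf manifold $(\bC^n\setminus0)/q^{\bZ}$, where $0<|q|<1$, and the Calabi--Eckmann manifolds are indecomposable, although their anticanonical bundles are globally generated.

\subsection*{Relations to other works}

The method of decomposing skyscraper sheaves and multiplying by a canonical section comes from~\cite{Ok11,KO}. Section~\ref{section:basics} transcribes it to complex manifolds. The invariance of SODs under $\Pic^0$ in the projective case is due to~\cite{KO}, and was exploited in~\cite{Pi20,Lin,Ca,Ok23}.

Pirozhkov~\cite{Pi25} proved that a curve supporting a nonzero admissible subcategory of a projective manifold has a $K$-negative component. He deduced that minimal projective surfaces with $p_g>0$ are indecomposable. Proposition~\ref{proposition:curve} is an analytic version of his result for surfaces, and we credit to him the idea of twisting by line bundles defined only near the support. We include a full proof, since we have neither projection kernels nor admissibility.

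The new ingredients are Theorems~\ref{theorem:no curve} and~\ref{theorem:elliptic}. We know of no earlier indecomposability result for surfaces of class VII. The projective part of Corollary~\ref{corollary:main} is due to the authors cited above. For non-minimal $X$, we do not classify the components supported in $\Exc(\pi)$.

\section{Basics of semiorthogonal decompositions of complex manifolds}\label{section:basics}

Compact complex manifolds are assumed to be connected, and a \emph{surface} is such a manifold of dimension two. A surface is algebraic if and only if it is projective. A \emph{curve} in a manifold is a compact reduced analytic subset of pure dimension one.

For a complex manifold $X$, let $\D(X)$ be the derived category of complexes of $\cO_X$-modules with bounded coherent cohomology. Its objects are perfect. Tensor products, duals, pullbacks and pushforwards of objects of $\D(X)$ are derived. For a surface, $\D(X)$ is equivalent to the bounded derived category of coherent sheaves~\cite[Section~5]{BVdB}. For a projective manifold it is the usual algebraic category, by GAGA.

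If $X$ is compact of dimension $n$, then $\RHom(E,F)=\RG(X,E^\vee\otimes F)$ has finite-dimensional total cohomology, and Serre duality
\begin{equation}\label{equation:Serre}
\Hom(E,F)^*\simeq\Hom(F,E\otimes\omega_X[n])
\end{equation}
holds for all $E,F\in\D(X)$; see~\cite[Section~5]{BVdB}.

A set of objects \emph{generates} a triangulated category if no proper thick subcategory contains it. We will use the following standard fact.

\begin{theorem}[{see \cite[Theorem~4]{Or09}}]\label{theorem:generation}
If $A$ is an ample line bundle on a projective manifold $Y$, then the bundles $A^{\otimes k}$, $k\in\bZ$, generate $\D(Y)$.
\end{theorem}

\begin{definition}
An \emph{SOD} $\D(X)=\langle\cA,\cB\rangle$ is a pair of strictly full triangulated subcategories such that $\Hom(\cB,\cA)=0$ and every object $E$ fits into a distinguished triangle $b\to E\to a\to b[1]$ with $a\in\cA$ and $b\in\cB$. We call $\D(X)$ \emph{indecomposable} if $\cA=0$ or $\cB=0$ in every SOD. A subcategory is \emph{supported in} a subset $Z\subset X$ if all of its objects are.
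\end{definition}

In an SOD one has $\cA=\cB^\perp$ and $\cB={}^\perp\cA$, so both components are thick. The assignments $E\mapsto a$ and $E\mapsto b$ are exact functors. Dualizing gives another SOD
\begin{equation}\label{equation:dual}
\D(X)=\langle\cB^\vee,\cA^\vee\rangle.
\end{equation}

In the rest of this section $X$ is compact of dimension $n$, and an SOD $\D(X)=\langle\cA,\cB\rangle$ is fixed. For $x\in X$ we write the decomposition of the skyscraper sheaf as
\begin{equation}\label{equation:triangle}
b_x\longrightarrow\bC(x)\longrightarrow a_x\xrightarrow{\ \zeta\ }b_x[1].
\end{equation}

\begin{definition}
A point $x$ is \emph{pure} if $\bC(x)\in\cA$ or $\bC(x)\in\cB$.
\end{definition}

\begin{lemma}\label{lemma:pure}
\leavevmode
\begin{enumerate}
\item If $x\notin\Supp a_x\cap\Supp b_x$, then $x$ is pure.
\item Suppose that a pure point exists. Then the skyscraper sheaves of all pure points lie in the same component, and the other component is supported in the complement of the set of pure points.
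\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x\notin\Supp b_x$, then the first arrow of~\eqref{equation:triangle} is zero, so $\bC(x)$ is a direct summand of $a_x$. If $x\notin\Supp a_x$, then the second arrow is zero, so $\bC(x)$ is a direct summand of $b_x$.

(2) For $E\in\D(X)$ we have $\RHom(E,\bC(x))\simeq(E|_x)^*$ and $\RHom(\bC(x),E)\simeq E|_x[-n]$, where $E|_x$ is the derived fiber. By Nakayama's lemma, each of these vanishes if and only if $x\notin\Supp E$. So if $\bC(x)$ lies in one component, the other is supported in $X\setminus\{x\}$.

If both components contained a skyscraper sheaf, the two components of $\cO_X$ would therefore be supported on proper analytic subsets. Their union would be $X$, which is impossible.
\end{proof}

\begin{lemma}[{cf.~\cite{KO}}]\label{lemma:section}
Let $U$ be an open neighborhood of $x$, and let $M$ be a line bundle on $U$ with a section $s$ such that $s(x)\ne0$. If
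\[
\Hom_{\D(U)}(a_x|_U,\ b_x|_U\otimes M[1])=0,
\]
then $x$ is pure.
\end{lemma}

\begin{proof}
The composite of $\zeta|_U$ with multiplication by $s$ is zero. Hence $\zeta$ restricts to zero on $U'=\{s\ne0\}$, and $\bC(x)\simeq a_x|_{U'}\oplus b_x|_{U'}$. Since $\bC(x)$ is an indecomposable object, one of the summands is zero. Now apply Lemma~\ref{lemma:pure}(1).
\end{proof}

\begin{corollary}[{cf.~\cite{KO}}]\label{corollary:canonical}
If $0\ne s\in H^0(X,\omega_X)$, then one of $\cA$ and $\cB$ is supported in the zero locus of $s$.
\end{corollary}

\begin{proof}
By~\eqref{equation:Serre}, $\Hom(a_x,b_x\otimes\omega_X[1])\simeq\Hom(b_x,a_x[n-1])^*=0$. Apply Lemma~\ref{lemma:section} with $U=X$, and then Lemma~\ref{lemma:pure}(2).
\end{proof}

\section{Twisting by topologically trivial line bundles}

\subsection{Generically acyclic complexes}

For a complex manifold $U$ and $\gamma\in H^1(U,\cO_U)$, let $L_\gamma$ be the image of $\gamma$ under the exponential map $H^1(U,\cO_U)\to\Pic(U)$. The bundles $L_\gamma$ form the group
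\[
\Pic^0(U)=\ker\bigl(c_1\colon\Pic(U)\to H^2(U,\bZ)\bigr).
\]

\begin{lemma}\label{lemma:semicontinuity}
Let $N\in\D(U)$ have compact support, and let $V\subset H^1(U,\cO_U)$ be a finite-dimensional subspace. Then
\[
\{\gamma\in V\mid\RG(U,N\otimes L_\gamma)\ne0\}
\]
is a closed analytic subset of $V$.
\end{lemma}

\begin{proof}
Let $p\colon U\times V\to V$ and $r\colon U\times V\to U$ be the projections. Choose a basis $\gamma_i$ of $V$ with dual coordinates $t_i$. Let $\cL$ be the exponential of $\sum t_i\,r^*\gamma_i\in H^1(U\times V,\cO)$.

The support of $r^*N\otimes\cL$ is proper over $V$. By Grauert's coherence theorem, $P=p_*(r^*N\otimes\cL)$ belongs to $\D(V)$. The Koszul resolution of a point $\gamma\in V$ shows that $P|_\gamma\simeq\RG(U,N\otimes L_\gamma)$. So the set in question is $\Supp P$.
\end{proof}

\begin{definition}
Let $X$ be compact. An object $N\in\D(X)$ is \emph{generically acyclic} if $\RG(X,N\otimes L)=0$ for some $L\in\Pic^0(X)$.
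\end{definition}

By Lemma~\ref{lemma:semicontinuity}, such an object satisfies $\RG(X,N\otimes L_\gamma)=0$ for all $\gamma$ outside a proper analytic subset of $H^1(X,\cO_X)$. A finite union of proper analytic subsets is again proper, so we obtain the following.

\begin{corollary}\label{corollary:thick}
The generically acyclic objects form a thick subcategory of $\D(X)$, stable under tensoring by $\Pic^0(X)$. For any SOD $\langle\cA,\cB\rangle$, it contains $b^\vee\otimes a$ for all $a\in\cA$ and $b\in\cB$. \qed
\end{corollary}

\begin{remark}\label{remark:no invariance}
The analytic subset to be avoided depends on $a$ and $b$, so Corollary~\ref{corollary:thick} does not formally imply that $\cA$ is stable under $\Pic^0(X)$. To see the issue, consider the thick subcategory generated by all line bundles of degree zero on an elliptic curve. Every partition of these bundles into two sets gives an SOD of that subcategory, and a nontrivial partition is never invariant under twisting.

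For a projective manifold one removes the dependence by using a single generator. Such finiteness properties cannot be taken for granted in the analytic category. Indeed, the dg category of perfect complexes on a non-algebraic surface is never smooth and proper~\cite{TV}.
\end{remark}

\subsection{Points lying on no curve}

In this subsection $X$ is a surface containing only finitely many irreducible curves. Their union, which may be empty, is denoted by $Z$.

\begin{lemma}\label{lemma:countable}
For a torsion-free coherent sheaf $Q$ on $X$, the set
\[
\Sigma(Q)=\{L\in\Pic(X)\mid\Hom(L,Q)\ne0\}
\]
is at most countable. Consequently, for any coherent sheaf $G$ we have $H^2(X,G\otimes L)=0$ for all but countably many $L\in\Pic(X)$.
\end{lemma}

\begin{proof}
If $Q$ is a line bundle, the elements of $\Sigma(Q)$ are the bundles $Q(-D)$ with $D$ effective, and there are only countably many such $D$.

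In general we use induction on the rank, the case of rank zero being trivial. We may assume that $\Sigma(Q)\ne\emptyset$. Then $Q$ has a subsheaf of rank one. Let $S\subset Q$ be its saturation, and let $\overline S$ be the reflexive hull of $S$, which is a line bundle. The sheaf $Q/S$ is torsion-free of smaller rank, and
\[
\Sigma(Q)\subset\Sigma(\overline S)\cup\Sigma(Q/S).
\]
This proves the first assertion. The second follows because $\cHom(G,\omega_X)$ is torsion-free and
\[
H^2(X,G\otimes L)^*\simeq\Hom(L,\cHom(G,\omega_X)).\qedhere
\]
\end{proof}

\begin{proposition}\label{proposition:locally free}
Suppose that $H^1(X,\cO_X)\ne0$. If $N\in\D(X)$ is generically acyclic, then every cohomology sheaf $\cH^j(N)$ is locally free on $X\setminus Z$.
\end{proposition}

\begin{proof}
Let $T_j\subset\cH^j(N)$ be the torsion subsheaf, let $Q_j=\cH^j(N)/T_j$, and let $V_j$ be the reflexive hull of $Q_j$. Since $X$ is a smooth surface, $V_j$ is locally free and $V_j/Q_j$ has finite support.

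We claim that there is $L\in\Pic^0(X)$ such that, for all $j$,
\begin{equation}\label{equation:choice}
\RG(X,N\otimes L)=0,\qquad H^2(X,\cH^j(N)\otimes L)=0,\qquad H^0(X,V_j\otimes L)=0.
\end{equation}
The first condition holds for $L=L_\gamma$ with $\gamma$ in a nonempty open subset of the nonzero vector space $H^1(X,\cO_X)$. By Lemma~\ref{lemma:countable}, the other conditions exclude only countably many $L$. They therefore exclude only countably many $\gamma$, as the kernel of the exponential map is the image of $H^1(X,\bZ)$. This proves the claim.

By the second condition, the spectral sequence
\[
E_2^{i,j}=H^i(X,\cH^j(N)\otimes L)\Longrightarrow H^{i+j}(X,N\otimes L)
\]
is concentrated in the columns $i=0,1$, so it degenerates. The first condition then gives
\begin{equation}\label{equation:each acyclic}
\RG(X,\cH^j(N)\otimes L)=0\qquad\text{for all }j.
\end{equation}

In particular $H^0(X,T_j\otimes L)=0$. A point of $\Supp T_j$ outside $Z$ would be isolated in $\Supp T_j$, and would contribute a nonzero section. Hence $T_j$ vanishes on $X\setminus Z$.

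We have $H^2(X,T_j\otimes L)=0$ because $T_j$ is torsion. So~\eqref{equation:each acyclic} also gives $H^1(X,Q_j\otimes L)=0$. Both ends of the exact sequence
\[
H^0(X,V_j\otimes L)\to H^0(X,(V_j/Q_j)\otimes L)\to H^1(X,Q_j\otimes L)
\]
vanish, and therefore $Q_j=V_j$. Thus $\cH^j(N)\simeq V_j$ on $X\setminus Z$.
\end{proof}

\begin{lemma}\label{lemma:local}
Let $R$ be a regular local ring of dimension at least two, with residue field $k$. Let $b\to k\to a\to b[1]$ be a distinguished triangle of perfect complexes over $R$. If all cohomology modules of $b^\vee\otimes a$ are free, then $a=0$ or $b=0$.
\end{lemma}

\begin{proof}
Suppose that both are nonzero. Represent them by minimal complexes, that is, bounded complexes of finite free modules whose differentials vanish modulo the maximal ideal. Then $b^\vee\otimes a$ is minimal as well. As its cohomology is free, it is quasi-isomorphic to a complex of free modules with zero differential. By uniqueness of minimal complexes, its own differential is zero.

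That differential is the sum of $d_{b^\vee}\otimes1$ and $\pm1\otimes d_a$. These two terms have different bidegrees, so both vanish. Since $a$ and $b$ are nonzero, we get $d_a=0$ and $d_b=0$.

Now $k$ is the cone of a chain map $a[-1]\to b$ between complexes of free modules with zero differentials. Such a cone is a direct sum of shifts of two-term complexes of free modules. As $k$ is indecomposable, it is isomorphic to one of these summands. Hence $\Tor^R_*(k,k)$ is concentrated in two adjacent degrees. But $\Tor_0^R(k,k)$ and $\Tor_2^R(k,k)$ are both nonzero.
\end{proof}

\begin{theorem}\label{theorem:no curve}
Let $X$ be a surface with $H^1(X,\cO_X)\ne0$ and with only finitely many irreducible curves. Then in every SOD of $\D(X)$, one component is supported in the union $Z$ of these curves.
\end{theorem}

\begin{proof}
Let $x\in X\setminus Z$. By Corollary~\ref{corollary:thick} and Proposition~\ref{proposition:locally free}, the cohomology sheaves of $b_x^\vee\otimes a_x$ are free at $x$. Apply Lemma~\ref{lemma:local} to the stalk of~\eqref{equation:triangle} at $x$. It shows that $x\notin\Supp a_x\cap\Supp b_x$, and we conclude by Lemma~\ref{lemma:pure}.
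\end{proof}

\subsection{Points lying on curves of genus one}

In this subsection $X$ is a compact complex manifold of any dimension.

\begin{proposition}\label{proposition:genus one}
Let $i\colon F\hookrightarrow X$ be a smooth connected curve of genus one. Suppose that $i_*\cO_F$ belongs to the thick subcategory generated by $\Pic^0(X)$. Then every point of $F$ is pure for every SOD of $\D(X)$.
\end{proposition}

\begin{proof}
Fix an SOD and $x\in F$, and put $N=b_x^\vee\otimes a_x$. By Corollary~\ref{corollary:thick}, the objects $E$ for which $N\otimes E$ is generically acyclic form a thick subcategory containing $\Pic^0(X)$. So $N\otimes i_*\cO_F$ is generically acyclic. By the projection formula, there is a line bundle $\ell$ of degree zero on $F$ such that
\begin{equation}\label{equation:on F}
\RHom_F(i^*b_x,\ i^*a_x\otimes\ell)=0.
\end{equation}

Write $i^*b_x$ as a direct sum of shifts of indecomposable sheaves $P_\alpha$, and $i^*a_x$ as a direct sum of shifts of indecomposable sheaves $Q_\beta$. Since $F$ has genus one, each of these is either a torsion sheaf or a semistable vector bundle (cf.~\cite{At}). By~\eqref{equation:on F},
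\begin{equation}\label{equation:summands}
\RG(F,P_\alpha^\vee\otimes Q_\beta\otimes\ell)=0\qquad\text{for all }\alpha,\beta.
\end{equation}
A nonzero complex with finite support has nonzero hypercohomology. So whenever the supports of $P_\alpha$ and $Q_\beta$ meet, both are vector bundles.

Suppose that $x$ is not pure. By Lemma~\ref{lemma:pure}(1) and Nakayama's lemma, $x$ lies in the supports of some $P_{\alpha_0}$ and some $Q_{\beta_0}$. These two are then vector bundles. Comparing the other summands with them, we see that all $P_\alpha$ and $Q_\beta$ are vector bundles. By~\eqref{equation:summands} and the Riemann--Roch theorem, they all have the same slope $\mu$.

The semistable bundles of slope $\mu$, together with zero, are closed under kernels, cokernels and extensions in the category of coherent sheaves on $F$. Restrict~\eqref{equation:triangle} to $F$ and take the long exact sequence of cohomology sheaves. It shows that $\cH^0(i^*\bC(x))=\bC(x)$ is such a bundle, which is absurd.
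\end{proof}

\begin{theorem}\label{theorem:elliptic}
Let $f\colon X\to Y$ be a holomorphic map to a projective manifold, and suppose that $f^*c_1(A)=0$ in $H^2(X,\bQ)$ for some ample line bundle $A$. Let $Y^\circ\subset Y$ be a nonempty subset such that, for each $y\in Y^\circ$, the fiber $f^{-1}(y)$ is a connected curve of genus one along which $f$ is a submersion. Then in every SOD of $\D(X)$, one component is supported in $f^{-1}(Y\setminus Y^\circ)$.
\end{theorem}

\begin{proof}
After replacing $A$ by a power, we have $f^*A\in\Pic^0(X)$. Let $y\in Y^\circ$. By Theorem~\ref{theorem:generation}, $f^*\bC(y)$ belongs to the thick subcategory generated by $\Pic^0(X)$. Since $f$ is flat along $f^{-1}(y)$, the object $f^*\bC(y)$ is the structure sheaf of this fiber. So all points of $f^{-1}(Y^\circ)$ are pure by Proposition~\ref{proposition:genus one}, and Lemma~\ref{lemma:pure}(2) applies.
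\end{proof}

\begin{corollary}\label{corollary:bundles}
If $Y^\circ=Y$ in Theorem~\ref{theorem:elliptic}, then $\D(X)$ is indecomposable. \qed
\end{corollary}

\begin{example}
Let $A$ be an ample line bundle on any projective manifold $Y$, and let $P$ be the complement of the zero section in $A^{-1}$. For $0<|q|<1$, put $X=P/q^{\bZ}$. The pullback of $A$ to $X$ is the flat line bundle attached to a character of $q^{\bZ}$, so Corollary~\ref{corollary:bundles} applies. Taking $(Y,A)=(\bP^{n-1},\cO(1))$ gives the classical Hopf manifold.

The corollary also applies to a Calabi--Eckmann manifold $S^{2r+1}\times S^{2s+1}$ with $r,s\ge1$. It is an elliptic fiber bundle over $\bP^r\times\bP^s$, and its second Betti number is zero.
\end{example}

\subsection{Components supported on a curve}

Let $X$ be any surface and $Z\subset X$ a curve. Let $\D_Z(X)\subset\D(X)$ be the subcategory of objects supported in $Z$. For an open neighborhood $U$ of $Z$, restriction is an equivalence $\D_Z(X)\simeq\D_Z(U)$, whose inverse is extension by zero. Thus line bundles on $U$ act on $\D_Z(X)$ by tensor product.

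The next lemma shows that the difficulty of Remark~\ref{remark:no invariance} does not arise in $\D_Z(X)$.

\begin{lemma}\label{lemma:generator}
The category $\D_Z(X)$ is generated by a single object.
\end{lemma}

\begin{proof}
Let $\nu\colon\widetilde Z\to Z$ be the normalization. Choose a finite set $S\subset Z$ containing the singular points of $Z$ and a smooth point of $Z$ on each irreducible component. Let $\mathcal T$ be the thick subcategory generated by
\[
\nu_*\cO_{\widetilde Z}\oplus\bigoplus_{p\in S}\bC(p).
\]

On a smooth connected compact curve, $\cO$ and $\bC(p)$ generate all $\cO(mp)$, and hence the whole derived category by Theorem~\ref{theorem:generation}. So $\mathcal T$ contains the direct image of every coherent sheaf on $\widetilde Z$.

For a coherent $\cO_Z$-module $G$, the kernel and cokernel of $G\to\nu_*\cH^0(\nu^*G)$ are supported in $S$. Hence $G\in\mathcal T$. Finally, a coherent sheaf supported in $Z$ is killed by a power of the ideal of $Z$, by the Nullstellensatz and compactness. It is therefore a finite extension of $\cO_Z$-modules. Thus $\mathcal T=\D_Z(X)$.
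\end{proof}

\begin{lemma}\label{lemma:invariance}
Let $\D(X)=\langle\cA,\cB\rangle$ be an SOD with $\cB\subset\D_Z(X)$, and put $\cA_Z=\cA\cap\D_Z(X)$. Then $\cA_Z\otimes L\subset\cA_Z$ for every open neighborhood $U$ of $Z$ and every $L\in\Pic^0(U)$.
\end{lemma}

\begin{proof}
Both components of an object of $\D_Z(X)$ lie in $\D_Z(X)$. Let $G_\cA$ and $G_\cB$ be the components of a generator of $\D_Z(X)$. Since the projection functors are exact, $G_\cA$ generates $\cA_Z$ and $G_\cB$ generates $\cB$.

Write $L=L_\gamma$. Apply Lemma~\ref{lemma:semicontinuity} to $N=G_\cB^\vee\otimes G_\cA$ and $V=\bC\gamma$. As $\RG(U,N)=0$, we obtain
\[
\RHom(G_\cB,\ G_\cA\otimes L_{\gamma/m})=0
\]
for a sufficiently large integer $m$. Hence $G_\cA\otimes L_{\gamma/m}\in\cB^\perp=\cA$, and so $\cA_Z\otimes L_{\gamma/m}\subset\cA_Z$. Applying this inclusion $m$ times proves the lemma.
\end{proof}

\begin{proposition}[{cf.~\cite{Pi25}}]\label{proposition:curve}
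Let $D$ be an effective divisor on $X$, possibly zero, such that $(K_X-D)\cdot C\ge0$ for every irreducible component $C$ of $Z$. If a component of an SOD of $\D(X)$ is supported in $Z$, then it is supported in $Z\cap\Supp D$.
\end{proposition}

\begin{proof}
By~\eqref{equation:dual} we may assume that the component is $\cB$. Then $\bC(x)\in\cB^\perp=\cA$ for $x\notin Z$. By Lemma~\ref{lemma:pure}(2), it suffices to show that every $x\in Z\setminus\Supp D$ is pure.

Let $C_1,\dots,C_r$ be the components of $Z$, and put $d_i=(K_X-D)\cdot C_i\ge0$. For each $i$ choose a point $p_i\in C_i\setminus\{x\}$ at which $Z$ is smooth. Choose also a small holomorphic disc $\Delta_i$ transverse to $Z$ at $p_i$, whose closure meets $Z$ only in $p_i$. Let $U$ be an open neighborhood of $Z$ disjoint from the boundary circles of these discs. Then
\[
H=D|_U+\sum_i d_i\,(\Delta_i\cap U)
\]
is an effective divisor on $U$ that does not pass through $x$.

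The line bundle $L=\cO_U(H)\otimes\omega_U^{-1}$ has degree zero on every $C_i$. So $c_1(L)$ maps to zero in
\[
\varinjlim_{U'\supset Z}H^2(U',\bZ)\simeq H^2(Z,\bZ)\simeq\bZ^r.
\]
After shrinking $U$, we may therefore assume that $L\in\Pic^0(U)$.

Since $x\in Z$, both $a_x$ and $b_x$ lie in $\D_Z(X)$. Serre duality on $X$ gives
\begin{align*}
\Hom(a_x,\ b_x\otimes\cO_U(H)[1])
&=\Hom(a_x,\ (b_x\otimes L)\otimes\omega_X[1])\\
&\simeq\Hom(b_x\otimes L,\ a_x[1])^*\\
&\simeq\Hom(b_x,\ a_x\otimes L^{-1}[1])^*.
\end{align*}
The last space is zero, because $a_x\otimes L^{-1}\in\cA$ by Lemma~\ref{lemma:invariance}. The tautological section of $\cO_U(H)$ does not vanish at $x$, so $x$ is pure by Lemma~\ref{lemma:section}.
\end{proof}

\section{Semiorthogonal indecomposability of non-algebraic surfaces}

We need only the following classical facts, which are due to Kodaira.

\begin{theorem}[{see \cite[Chapters~IV--VI]{BHPV}}]\label{theorem:Kodaira}
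Let $X$ be a non-algebraic surface. Then $a(X)\le1$, and the following hold.
\begin{enumerate}
\item If $a(X)=0$, then $X$ contains only finitely many irreducible curves.
\item If $a(X)=1$, then there is a surjective holomorphic map $f\colon X\to Y$ to a smooth projective curve whose general fiber is a smooth connected curve of genus one.
\item If $p_g(X)=0$, then $b_1(X)$ is odd and the intersection form on $H^2(X,\bR)$ is negative definite.
\item Every irreducible curve $C\subset X$ with $K_X\cdot C<0$ is a $(-1)$-curve.
\end{enumerate}
\end{theorem}

For (3), recall that a surface with $b_1$ even and $p_g=0$ is projective, and that $b_2^+=2p_g$ when $b_1$ is odd. For (4), recall that $C^2\le0$ on a non-algebraic surface. By adjunction, $C$ is then a smooth rational curve with $C^2\in\{-1,0\}$, and $C^2=0$ would make $X$ birationally ruled, hence projective.

\begin{theorem}\label{theorem:surfaces}
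Let $X$ be a non-algebraic surface, and let $\pi\colon X\to X_0$ be a composite of contractions of $(-1)$-curves such that $X_0$ has no $(-1)$-curve. Then in every SOD of $\D(X)$, one component is supported in $\Exc(\pi)$. In particular, $\D(X)$ is indecomposable if and only if $X$ contains no $(-1)$-curve.
\end{theorem}

\begin{proof}
Fix an SOD. We first show that one component is supported in a subset $Z\subset X$ which is either a curve or empty.

If $p_g(X)>0$, this is Corollary~\ref{corollary:canonical}.

Suppose that $p_g(X)=0$ and $a(X)=0$. By Theorem~\ref{theorem:Kodaira}(3) we have $H^1(X,\bZ)\ne0$. The exponential sequence embeds this group in $H^1(X,\cO_X)$, which is therefore nonzero. By Theorem~\ref{theorem:Kodaira}(1) we can apply Theorem~\ref{theorem:no curve}, and take for $Z$ the union of all curves.

Suppose that $p_g(X)=0$ and $a(X)=1$. Let $f\colon X\to Y$ be as in Theorem~\ref{theorem:Kodaira}(2), and let $A$ be ample on $Y$. The class $f^*c_1(A)$ has square zero, so it vanishes in $H^2(X,\bQ)$ by Theorem~\ref{theorem:Kodaira}(3). By Theorem~\ref{theorem:elliptic}, we can take for $Z$ the union of the fibers over the finitely many critical values of $f$.

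If $Z$ is empty, the component is zero and we are done. Otherwise write
\[
\omega_X\simeq\pi^*\omega_{X_0}\otimes\cO_X(D),
\]
where $D$ is effective with support $\Exc(\pi)$. Theorem~\ref{theorem:Kodaira}(4), applied to $X_0$, gives
\[
(K_X-D)\cdot C=K_{X_0}\cdot\pi_*C\ge0
\]
for every irreducible curve $C\subset X$. By Proposition~\ref{proposition:curve}, the component is supported in $\Exc(\pi)$. This proves the first assertion.

If $X$ has no $(-1)$-curve, then $\Exc(\pi)=\emptyset$, so every SOD is trivial. Conversely, the structure sheaf of a $(-1)$-curve is an exceptional object. It generates a component of an SOD, and this component does not contain $\cO_X$.
\end{proof}

\begin{corollary}
Every exceptional object on a non-algebraic surface is supported in $\Exc(\pi)$.
\end{corollary}

\begin{proof}
An exceptional object $E$ gives an SOD $\langle E^\perp,\langle E\rangle\rangle$. If $E^\perp$ were supported in $\Exc(\pi)$, then $\bC(x)$ would lie in $\langle E\rangle$ for $x\notin\Exc(\pi)$. It would then be a shift of $E$, which is impossible since $\Hom(\bC(x),\bC(x)[1])\ne0$. So the assertion follows from Theorem~\ref{theorem:surfaces}.
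\end{proof}

To state the result for all surfaces, we use one theorem from the projective case.

\begin{theorem}[{\cite[Theorem~4.1]{Ok23}}]\label{theorem:Okawa}
If $X$ is a smooth projective surface with $K_X$ nef and $H^1(X,\cO_X)\ne0$, then $\D(X)$ is indecomposable.
\end{theorem}

\begin{corollary}\label{corollary:classification}
Let $X$ be a compact complex surface. Then $\D(X)$ is indecomposable if and only if both of the following conditions hold.
\begin{enumerate}
\item $K_X\cdot C\ge0$ for every curve $C\subset X$.
\item $H^1(X,\cO_X)\ne0$ or $H^2(X,\cO_X)\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $X$ is non-algebraic. By Theorem~\ref{theorem:Kodaira}, condition (2) always holds, and condition (1) says that $X$ has no $(-1)$-curve. So the assertion is Theorem~\ref{theorem:surfaces}.

Suppose that $X$ is projective. If (2) fails, then $\cO_X$ is exceptional and gives a nontrivial SOD. If (1) fails, then $X$ is the blow-up of a surface at a point, a $\bP^1$-bundle over a curve, or $\bP^2$. In each case there is a nontrivial SOD, by the blow-up and projective bundle formulas~\cite{Or92}.

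Finally, let $X$ be projective and assume (1) and (2). If $H^1(X,\cO_X)\ne0$, apply Theorem~\ref{theorem:Okawa}. If $H^2(X,\cO_X)\ne0$, the assertion is due to Pirozhkov~\cite{Pi25}. It also follows from Corollary~\ref{corollary:canonical} and Proposition~\ref{proposition:curve} with $D=0$.
\end{proof}

\begin{remark}
The criterion is special to dimension two, even among non-algebraic manifolds. Let $X$ be the product of a classical Hopf surface $H$ and an Enriques surface. Then $c_1(X)=0$ in $H^2(X,\bQ)$ and $H^1(X,\cO_X)\ne0$. However, the pullback functor $\D(H)\to\D(X)$ is fully faithful, has a right adjoint, and is not essentially surjective. So $\D(X)$ has a nontrivial SOD.
\end{remark}

\begin{thebibliography}{BHPV}

\bibitem[At]{At}
M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[BHPV]{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

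\bibitem[BVdB]{BVdB}
A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem[Ca]{Ca}
F.~Caucci, \emph{Paracanonical base locus, Albanese morphism, and semi-orthogonal indecomposability of derived categories}, arXiv:2110.06795.

\bibitem[KO]{KO}
K.~Kawatani and S.~Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00682.

\bibitem[Lin]{Lin}
X.~Lin, \emph{On nonexistence of semi-orthogonal decompositions in algebraic geometry}, arXiv:2107.09564.

\bibitem[Ok11]{Ok11}
S.~Okawa, \emph{Semi-orthogonal decomposability of the derived category of a curve}, Adv. Math. \textbf{228} (2011), 2869--2873.

\bibitem[Ok23]{Ok23}
S.~Okawa, \emph{Semiorthogonal indecomposability of minimal irregular surfaces}, arXiv preprint, April 2023.

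\bibitem[Or92]{Or92}
D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 852--862.

\bibitem[Or09]{Or09}
D.~Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. \textbf{9} (2009), no.~1.

\bibitem[Pi20]{Pi20}
D.~Pirozhkov, \emph{Stably semiorthogonally indecomposable varieties}, arXiv:2011.12743.

\bibitem[Pi25]{Pi25}
D.~Pirozhkov, \emph{Admissible subcategories supported on curves}, arXiv:2506.16567.

\bibitem[TV]{TV}
B.~To\"en and M.~Vaqui\'e, \emph{Alg\'ebrisation des vari\'et\'es analytiques complexes et cat\'egories d\'eriv\'ees}, Math. Ann. \textbf{342} (2008), 789--831.

\end{thebibliography}

\end{document}
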